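\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\opP}{\mathsf{P}}
\newcommand{\opN}{\mathsf{N}}
\newcommand{\opB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Regular subdivisions of tori and other manifolds}
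\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ehrenborg--Readdy--Slone formula shows that a regular toric
arrangement has a non-negative $\cd$-index. We prove strict
positivity for every regular subdivision of the torus, as a case of
a Betti number bound that holds for all closed manifolds. In every
dimension we also determine exactly which $\cd$-coefficients are
non-negative for all connected closed manifolds.
\end{abstract}

\section{Introduction}

Flag enumeration is best understood for spheres. The flag $f$-vector
of a regular subdivision of a sphere is encoded by its
$\cd$-index~\cite{BK,Stanley}, and Karu~\cite{Karu} proved that the
coefficients are non-negative. In this paper we determine how much of
this positivity survives on the torus and on other closed manifolds.

Ehrenborg, Readdy and Slone~\cite{ERS} studied the regular
subdivisions $\Omega$ of the torus $T^n$ that are cut out by a toric
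hyperplane arrangement. Their main theorem expresses the $\ab$-index
in terms of the intersection poset $\mathcal P$:
$$
 \Psi(\Omega)=(\av-\bv)^{n+1}+\Phi_0,
 \qquad
 \Phi_0=\tfrac12\,
 \omega\bigl(\av\cdot H'(\Psi(\mathcal P))\cdot\bv\bigr)^{*}.
$$
Here $H'(\Psi(\mathcal P))$ is a sum of $\ab$-indices of geometric
lattices, and $\omega$ takes $\ab$-monomials to positive multiples of
$\cd$-monomials. Hence $\Phi_0$ is a $\cd$-polynomial with
non-negative coefficients. They asked whether non-negativity, or other
lower bounds, hold for regular subdivisions of manifolds in
general~\cite[Section~5, question~(iv)]{ERS}.

The formula itself was extended by Ehrenborg and Readdy~\cite{ER} to
arrangements of submanifolds, of any codimension and without
regularity, using the Whitney stratification approach of~\cite{EGR}.
The inequalities have needed extra hypotheses. Murai and
Yanagawa~\cite{MY} extended Karu's theorem to Cohen--Macaulay
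complexes, a class that contains no torus of dimension two or more.
Novik~\cite{Novik} gave bounds for odd-dimensional simplicial
manifolds. Juhnke-Kubitzke, Samper and Venturello~\cite{JSV} defined a
$\cd$-index for manifolds of either parity, and proved it non-negative
in the simplicial case using the inequalities of Novik and
Swartz~\cite{NS}. Caster, Guyer and Samper~\cite{CGS} proved
non-negativity under a partitionability hypothesis. They name
positivity, or lower bounds, for all regular CW manifolds as a goal.

We remove the hypothesis that the subdivision comes from an
arrangement, and impose none in its place. Write a $\cd$-monomial as
\begin{equation}\label{eq_word}
 w=\cv^{i_0}\dv\,\cv^{i_1}\dv\cdots\dv\,\cv^{i_k},
\end{equation}
and set $i(J)=\sum_{s\in J}i_s$. We call $i_0,\ldots,i_k$ the
\emph{exponents} of $w$. For every regular subdivision of $T^n$ and
every $w$ of degree $n+1$ with $k\geq1$, we show that
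$$
 [w]\Phi_0\;\geq\;
 \sum_{J\subseteq\{0,\ldots,k-1\}}\binom{n-1}{k-1+i(J)}\;\geq\;2^k ;
$$
see Theorem~\ref{thm_torus}. The same inequality holds for the
$\cd$-index of any closed manifold, with the binomial coefficients
replaced by alternating sums of reduced Betti numbers
(Theorem~\ref{thm_manifold}). In both cases we identify the difference
between the two sides as the dimension of a vector space.

Alternating sums of Betti numbers can be negative, and so can the
$\cd$-index. Our second result, Theorem~\ref{thm_signs}, lists in
every dimension the monomials whose coefficient is non-negative for
all connected closed manifolds. Every other coefficient is unbounded
below. In particular, the non-negativity question of~\cite{ERS} has a
positive answer exactly when $n\leq3$. For manifolds whose face poset
is Eulerian, the answer is positive exactly when $n\leq4$ or $n=6$.
Bayer~\cite{Bayer} solved the corresponding sign problem for arbitrary
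Eulerian posets.

The lower bound rests on Karu's two operations on
sheaves~\cite{Karu}, further developed in~\cite{EK,MY}. We apply them
to sheaves that are only locally Cohen--Macaulay and follow their
effect on global cohomology. For the negative results we construct
manifolds for which the bound is asymptotically exact. We end with
open questions, among them the exact minimum for the torus, which we
do not determine.

\section{Preliminaries}

All cell complexes are finite and regular. For cells $x$ and $y$ we
write $x\leq y$ if $x$ lies in the closure $\overline y$. A
\emph{facet} is a cell of top dimension. The \emph{minimal sphere}
$S^q$ has two cells in each of the dimensions $0,\ldots,q$.

\subsection{The $\cd$-index}

Let $\av$ and $\bv$ be non-commuting variables and put
$$\cv=\av+\bv,\qquad \dv=\av\bv+\bv\av,\qquad \tv=\av-\bv .$$
Let $\Omega$ be an $n$-dimensional cell complex. The weight of a
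possibly empty chain of cells is $u_0\cdots u_n$, where $u_j=\bv$ if
the chain has a cell of dimension $j$, and $u_j=\tv$ otherwise. The
\emph{$\ab$-index} $\Psi(\Omega)$ is the sum of these weights.

For a cell $y$ put $\Psi_y=\Psi(\partial y)$. This has degree
$\dim y$, and it is a polynomial in $\cv$ and $\dv$ because the face
poset of a sphere is Eulerian~\cite{BK,Stanley}. Sorting chains by
their largest cell gives
\begin{equation}\label{eq_top}
 \Psi_y=\tv^{\dim y}+\sum_{x<y}\Psi_x\,\bv\,\tv^{\dim y-\dim x-1}.
\end{equation}

When $\Omega$ is a closed manifold, we follow~\cite{JSV} and define
its \emph{$\cd$-index} by
$$
 \Phi(\Omega)=\Psi(\Omega)
 +\bigl(\chi(S^n)-\chi(\Omega)\bigr)\,\tv^n\bv .
$$
This is a $\cd$-polynomial, as we will see again in
Section~\ref{sec_manifolds}. It is the classical $\cd$-index whenever
the face poset is Eulerian, in particular whenever $n$ is odd.

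\subsection{Sheaves}

Fix a field $K$. Extending scalars changes no dimensions, so we assume
that $K$ is infinite. A \emph{sheaf} $F$ on $\Omega$ consists of
finite-dimensional vector spaces $F_x$ and compatible linear maps
$F_x\to F_y$, written $s\mapsto s|_y$, for $x\leq y$. If a set $U$ of
cells is the difference of two subcomplexes, then $K_U$ denotes the
sheaf with stalks $K$ and identity maps on $U$, and zero stalks
elsewhere.

The cellular cochain complex has terms
$C^j(F)=\bigoplus_{\dim y=j}F_y$ and differentials $\delta^j$. Its
cohomology is $H^j(F)$, of dimension $h^j(F)$, and $H^0(F)$ is the
space of global sections. The cells $y\geq x$ span a subcomplex
$C_x(F)$, whose cohomology is written $H^j_x(F)$.

\begin{definition}
A sheaf $F$ is \emph{Buchsbaum of dimension $m$} if $F_y=0$ for
$\dim y>m$, and $H^j_x(F)=0$ for all cells $x$ and all $j\neq m$. Its
\emph{dual} $F^\vee$ has stalks $F^\vee_x=H^m_x(F)^*$, with maps
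induced by the inclusions $C_y(F)\subseteq C_x(F)$ for $x\leq y$.
\end{definition}

Any local system on an $m$-dimensional manifold is Buchsbaum of
dimension $m$. The zero sheaf is Buchsbaum of every dimension
$m\geq-1$. Taking the Euler characteristic of $C_x(F)$ gives
\begin{equation}\label{eq_dual_stalk}
 \dim F^\vee_x=\sum_{y\geq x}(-1)^{m-\dim y}\dim F_y .
\end{equation}

\begin{lemma}\label{lem_dual}
If $F$ is Buchsbaum of dimension $m$, then so is $F^\vee$, and
$h^j(F^\vee)=h^{m-j}(F)$.
\end{lemma}
\begin{proof}
The sheaves $\bigoplus_{\dim y=m-r}F_y^*\otimes K_{\overline y}$, for
$r\geq0$, form a complex whose stalk at $x$ is the dual of $C_x(F)$.
It is therefore a resolution of $F^\vee$. Since $\overline y$ is a
ball, $H^*(K_{\overline y})$ is $K$ in degree $0$. This gives the
formula for $h^j(F^\vee)$. For the same reason
$H^*_x(K_{\overline y})$ vanishes unless $x=y$, when it is $K$ in
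degree $\dim x$. Hence $H^*_x(F^\vee)$ is concentrated in degree
$(m-\dim x)+\dim x=m$.
\end{proof}

\subsection{Karu's operations}

For a sheaf $F$ that vanishes above dimension $m$, let $\CC F$ be its
restriction to the $(m-1)$-skeleton. If $F$ is Buchsbaum of dimension
$m$, then $\CC F$ is Buchsbaum of dimension $m-1$.

The next construction is due to Karu~\cite{Karu}. We give the proof,
since we need the factorization and do not assume that any global
cohomology vanishes.

\begin{lemma}\label{lem_Karu}
Let $F$ be Buchsbaum of dimension $m\geq1$. Put $A=\CC F$ and
$E=\bigoplus_{\dim y=m}F_y^*\otimes K_{\partial y}$. There are maps
$A\to E\to A^\vee$ such that the second is surjective and the
composite $\varphi$ is injective. The cokernel $\DD F$ of $\varphi$ is
Buchsbaum of dimension $m-2$ and is generated by global sections.
\end{lemma}
\begin{proof}
Let $\dim x<m$. In the dual of $C_x(F)$, the space of $m$-chains is
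$E_x$ and the space of $(m-1)$-cycles is $A^\vee_x$. The boundary map
defines $E\to A^\vee$, and it is onto because $H^{m-1}_x(F)=0$. Choose
a linear map $\theta_y:F_y\to F_y^*$ for each $m$-cell $y$, and define
$A\to E$ by $s\mapsto(\theta_y(s|_y))_y$.

Let $z$ be an $(m-1)$-cell. The map $F_z\to\bigoplus_{y>z}F_y$ is
injective, and $\varphi_z:F_z\to F_z^*$ is the pullback of the
bilinear form $\bigoplus_y\pm\theta_y$, where the signs are incidence
numbers. Pick linear functionals on the individual summands $F_y$ that
restrict to a basis of $F_z^*$. If $\pm\theta_y$ is the sum of
$\ell\otimes\ell$ over the functionals $\ell$ picked on $F_y$, then
$\varphi_z$ is invertible. So $\det\varphi_z$ is a non-zero polynomial
in the entries of the $\theta_y$. As $K$ is infinite, one choice makes
every $\varphi_z$ invertible.

If $\dim x<m-1$, then $H_x^{\dim x}(A)=0$, so $A_x$ injects into the
sum of the stalks at the cells covering $x$. By downward induction
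every $\varphi_x$ is injective. The cokernel vanishes in dimension
$m-1$, and the long exact sequence for $H^*_x$ shows that it is
Buchsbaum of dimension $m-2$. It is a quotient of $E$, which is
generated by global sections.
\end{proof}

\section{A lower bound}

\subsection{The connection between sheaves and the $\cd$-index}

Let $F$ be a sheaf that vanishes above dimension $m$, and let $e$ be
an integer, which is the weight given to the empty chain. As
in~\cite{MY}, put
$$
 \Psi(F,e)=e\,\tv^{m+1}
 +\sum_y\dim F_y\cdot\Psi_y\,\bv\,\tv^{m-\dim y}.
$$
The value of $m$ will be clear from the context. Note that
$\Psi(K_\Omega,1)=\Psi(\Omega)$. Define the alternating sums
$\sigma_j=\sigma_j(F,e)$ by
$$
 \sigma_{-1}=e,\qquad \sigma_j=h^j(F)-\sigma_{j-1}\quad(j\geq0).
$$

The next lemma is the numerical part of Karu's argument; compare
\cite{EK,MY}. A bar denotes the exchange of $\av$ and $\bv$.

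\begin{lemma}\label{lem_index}
There are unique $\cd$-polynomials $\Phi(F,e)$ and $\Upsilon(F,e)$
such that $\Psi(F,e)=\Phi(F,e)+\Upsilon(F,e)\,\bv$. They have the
following properties.
\begin{enumerate}
\item[(i)] For $m\geq0$,
$\;\Phi(F,e)=\Phi(\CC F,e)\,\cv+\Upsilon(\CC F,e)\,\dv$.
\item[(ii)] If $F$ is Buchsbaum of dimension $m\geq0$, then
$\Upsilon(F,e)\,\tv=\Psi(F^\vee,\sigma_m(F,e))-\Psi(F,e)$.
\item[(iii)] If $F$ is Buchsbaum of dimension $m\geq1$, then
$\Upsilon(\CC F,e)=\Phi(\DD F,e')$, where
$e'=\sigma_{m-1}(\CC F,e)-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Psi=\Phi+\Upsilon\bv$, then $\overline\Psi-\Psi=\Upsilon\tv$.
This gives uniqueness. For $m=-1$ we have $\Phi=e$ and $\Upsilon=0$.
For $m\geq0$ we have $\Psi(F,e)=\Psi(\CC F,e)\,\tv+T\bv$, where $T$ is
a $\cd$-polynomial. Existence and~(i) follow by induction from
$\tv=\cv-2\bv$ and $\bv\tv=\dv-\cv\bv$.

Since $\av=\bv+\tv$, equation~\eqref{eq_top} gives
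$\Psi_y\av=\tv^{\dim y+1}+\sum_{x\leq y}\Psi_x\bv\tv^{\dim y-\dim x}$.
Substitute this in
$$
 \overline{\Psi(F,e)}=e(-\tv)^{m+1}
 +\sum_y\dim F_y\cdot\Psi_y\,\av\,(-\tv)^{m-\dim y}.
$$
By~\eqref{eq_dual_stalk} the result is $\Psi(F^\vee,\sigma_m(F,e))$,
which proves~(ii).

Apply~(ii) to $A=\CC F$. Since $\DD F=A^\vee/A$, we obtain
$\Upsilon(A,e)\,\tv=\Psi(\DD F,e')\,\tv$. So $\Psi(\DD F,e')$ is the
$\cd$-polynomial $\Upsilon(A,e)$, which proves~(iii).
\end{proof}

\subsection{Evaluating the coefficients}

The main point is that $\DD$ acts on the alternating sums by a simple
rule.

\begin{proposition}\label{prop_sums}
Let $F$ be Buchsbaum of dimension $m\geq1$, let
$\sigma_j=\sigma_j(F,e)$, and let $e'$ be as in
Lemma~\ref{lem_index}. Then $\rho(F)=\rank\delta^{m-1}-h^0(F)$ is
non-negative, and
\begin{align}
 e'&=\sigma_0+\sigma_{m-1}+\rho(F),\label{eq_e}\\
 \sigma_j(\DD F,e')&=\sigma_{j+1}+\sigma_{m-2-j}
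 \qquad(0\leq j\leq m-3).\label{eq_reflect}
\end{align}
\end{proposition}
\begin{proof}
Write $A=\CC F$, $Q=\DD F$ and $h^j=h^j(F)$. For a global section $s$
of $F$, the section $\varphi(s)$ of $A^\vee$ is the cycle
$(\delta^{m-1})^*\bigl((\theta_y s_y)_y\bigr)$. Since $\varphi$ is
injective, $H^0(F)$ embeds in the image of $(\delta^{m-1})^*$. Thus
$\rho(F)\geq0$.

We have $h^j(A)=h^j$ for $j\leq m-2$ and
$h^{m-1}(A)=h^{m-1}+\rank\delta^{m-1}$. Hence
$e'=\sigma_{m-1}+\rank\delta^{m-1}-e$, which is~\eqref{eq_e}.

Now let $m\geq3$. Each $\partial y$ in the definition of $E$ is an
$(m-1)$-sphere, so $H^j(E)=0$ for $0<j<m-1$. Therefore $\varphi$
induces the zero map on cohomology in these degrees. The long exact
sequence of $0\to A\to A^\vee\to Q\to0$ and Lemma~\ref{lem_dual} give
$$
 h^0(Q)=h^{m-1}(A)-h^0+h^1,\qquad
 h^j(Q)=h^{m-1-j}+h^{j+1}\quad(1\leq j\leq m-3).
$$
Since $e'=h^{m-1}(A)-\sigma_{m-2}-e$, the first identity gives
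$\sigma_0(Q,e')=\sigma_1+\sigma_{m-2}$. The second gives, by induction
on $j$,
$$
 \sigma_j(Q,e')=h^{m-1-j}+h^{j+1}-\sigma_j-\sigma_{m-1-j}
 =\sigma_{m-2-j}+\sigma_{j+1}.\qedhere
$$
\end{proof}

Let $w$ be the monomial~\eqref{eq_word}, of degree $m+1$. Define
$$
 L_w(F,e)=\sum_{J\subseteq\{0,\ldots,k-1\}}\sigma_{k-1+i(J)}(F,e).
$$
This formula does not involve $i_k$. When $k\geq1$, its indices
satisfy
\begin{equation}\label{eq_range}
 0\leq k-1+i(J)\leq m-k-i_k .
\end{equation}
The \emph{excess} of $F$ at $w$ is
$$\eps_w(F)=[w]\Phi(F,e)-L_w(F,e).$$

\begin{theorem}\label{thm_sheaf}
Let $F$ be Buchsbaum of dimension $m$ and let $w$ have degree $m+1$.
The excess $\eps_w(F)$ is non-negative and independent of $e$. It is
zero when $k=0$. When $k\geq1$, read $w$ from right to left, applying
$\CC$ for each $\cv$ and $\DD$ for each $\dv$, and stop just before
the leftmost $\dv$. If $G$ is the resulting sheaf, of dimension
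$i_0+1$, then $\eps_w(F)=\rho(G)$.
\end{theorem}
\begin{proof}
Use induction on $m$; the case $m=-1$ is trivial. If $w=w'\cv$, then
$[w]\Phi(F,e)=[w']\Phi(\CC F,e)$ by Lemma~\ref{lem_index}. Only sums
$\sigma_j$ with $j\leq m-2$ or $j=-1$ occur in $L_w$, and $\CC$ does
not change these. So $\eps_w(F)=\eps_{w'}(\CC F)$.

If $w=w'\dv$, then $[w]\Phi(F,e)=[w']\Phi(\DD F,e')$. When
$w'=\cv^{m-1}$ this equals $e'$, and~\eqref{eq_e} gives
$\eps_w(F)=\rho(F)$.

Suppose instead that $k\geq2$. The indices in $L_{w'}$ are
$j=k-2+i(J)$ for $J\subseteq\{0,\ldots,k-2\}$, and they lie between
$0$ and $m-3$. We have
$$
 j+1=k-1+i(J),\qquad
 m-2-j=k-1+i\bigl(\{0,\ldots,k-1\}\setminus J\bigr).
$$
Thus~\eqref{eq_reflect} gives $L_{w'}(\DD F,e')=L_w(F,e)$, and
\begin{equation}\label{eq_excess_D}
 \eps_{w'\dv}(F)=\eps_{w'}(\DD F).
\end{equation}
This completes the induction.
\end{proof}

\subsection{Manifolds and tori}\label{sec_manifolds}

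Let $\Omega$ be a closed $n$-manifold and $F$ a local system of rank
one. All stalks of $F$ and $F^\vee$ have dimension one, so
Lemma~\ref{lem_index}(ii) gives
$$\Upsilon(F,e)=\bigl((-1)^n(\chi(\Omega)-e)-e\bigr)\,\tv^n .$$
Recall that $\chi(\Omega)=0$ when $n$ is odd. It follows that
\begin{equation}\label{eq_two}
 \Phi(F,1)=\Phi(\Omega),\qquad\text{and}\qquad
 \Phi(F,0)=\Psi(\Omega)-\tv^{n+1}\ \text{ if }\chi(\Omega)=0 .
\end{equation}
Write $\eps_w(\Omega)=\eps_w(K_\Omega)$ and
$L_w(\Omega)=L_w(K_\Omega,1)$. Theorem~\ref{thm_sheaf} now gives the
general bound.

\begin{theorem}\label{thm_manifold}
Let $\Omega$ be a regular subdivision of a closed $n$-manifold, with
reduced Betti numbers $\tilde\beta_j$ over any field. For every
monomial $w$ of degree $n+1$ with $k\geq1$,
$$
 [w]\Phi(\Omega)\;\geq\;L_w(\Omega)
 =\sum_{J\subseteq\{0,\ldots,k-1\}}\sigma_{k-1+i(J)},
 \qquad
 \sigma_j=\tilde\beta_j-\tilde\beta_{j-1}+\cdots+(-1)^j\tilde\beta_0 .
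$$
\end{theorem}

The proof applies unchanged to regular cell complexes that are
homology manifolds over the chosen field. For spheres the right-hand
side is zero, and we recover Karu's theorem. We now obtain the main
result for the torus.

\begin{theorem}\label{thm_torus}
Let $\Omega$ be any regular subdivision of the torus $T^n$. Then
$\Psi(\Omega)=(\av-\bv)^{n+1}+\Phi_0$, where $\Phi_0$ is a
$\cd$-polynomial without the term $\cv^{n+1}$, and every other
monomial $w$ of degree $n+1$ satisfies
$$
 [w]\Phi_0=\eps_w(\Omega)
 +\sum_{J\subseteq\{0,\ldots,k-1\}}\binom{n-1}{k-1+i(J)}
 \;\geq\;2^k .
$$
The $\cd$-index $\Phi(\Omega)$ also has non-negative coefficients.
\end{theorem}
\begin{proof}
By~\eqref{eq_two} we have $\Phi_0=\Phi(K_\Omega,0)$. Since
$h^j(K_\Omega)=\binom nj$, we get
$\sigma_j(K_\Omega,0)=\binom{n-1}{j}$. Apply Theorem~\ref{thm_sheaf},
and note that every binomial coefficient in the sum is positive
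by~\eqref{eq_range}. For the last statement, observe that
$\sigma_j(K_\Omega,1)=\binom{n-1}{j}-(-1)^j\geq0$ for
$0\leq j\leq n-1$.
\end{proof}

\begin{example}
For the three-dimensional torus the theorem reads
$$
 \Phi_0\geq2\,\dv\cv^2+3\,\cv\dv\cv+2\,\cv^2\dv+8\,\dv^2
$$
coefficientwise.
\end{example}

Local systems extend non-negativity to a much larger class of
manifolds.

\begin{corollary}
If a closed $n$-manifold has a finite cover that fibers over the
circle, then for each of its regular subdivisions
$\Psi(\Omega)-(\av-\bv)^{n+1}$ is a $\cd$-polynomial with non-negative
coefficients.
\end{corollary}
\begin{proof}
Passing to a cover multiplies this polynomial by the degree, so assume
that $\Omega$ itself fibers. Then $\chi(\Omega)=0$. Take
$K=\mathbb Q(s)$, and pull back from the circle the rank one local
system with monodromy $s$. By the Wang sequence the resulting sheaf
$F$ has no cohomology, because $s$ is transcendental. Hence
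$L_w(F,0)=0$ for all $w$. Apply~\eqref{eq_two} and
Theorem~\ref{thm_sheaf}.
\end{proof}

\subsection{Products with a sphere}

\begin{proposition}\label{prop_product}
Let $M$ be a regular subdivision of a closed $p$-manifold, $p\geq0$,
and let $S^q$ be the minimal sphere. If $w$ has degree $p+q+1$ and
$k\geq p+1$, then $\eps_w(M\times S^q)=0$.
\end{proposition}
\begin{proof}
Say that a Buchsbaum sheaf $F$ of dimension $m$ on $M\times S^q$ has
\emph{level $r$} if
\begin{itemize}
\item $m-r\leq q$;
\item $F_{(x,y)}=0$ whenever $\dim x>r$;
\item for each $x$, the number $\dim F_{(x,y)}$ is the same for all
$y$ with $\dim y\leq m-r$.
\end{itemize}
The constant sheaf has level $p$, and $\CC$ preserves the level. We
claim that $\DD$ lowers it by one.

Let $A=\CC F$ and $j=m-1-r$, and take $y$ with $\dim y\leq j$. Compute
$\dim A^\vee_{(x,y)}$ by~\eqref{eq_dual_stalk}, as a sum over
$(x',y')\geq(x,y)$. The terms with $\dim y'>j$ do not depend on $y$.
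For fixed $x'$, neither does the sum of the remaining terms, because
$$\sum_{y'\geq y,\ \dim y'\leq j}(-1)^{j-\dim y'}=1 .$$
So $\dim(\DD F)_{(x,y)}$ is independent of $y$ for
$\dim y\leq j=(m-2)-(r-1)$. If $\dim x=r$, only terms with $x'=x$ and
$\dim y'\leq j$ occur, and the same identity gives
$\dim A^\vee_{(x,y)}=\dim A_{(x,y)}$. Thus $\DD F$ vanishes for
$\dim x\geq r$, which proves the claim.

Consider the sheaf $G$ of Theorem~\ref{thm_sheaf}, of dimension
$m=i_0+1$. If $k\geq p+2$, then $G=0$. If $k=p+1$, then $G$ has level
$0$. It is then supported on the spheres $\{v\}\times S^m$, for the
vertices $v$ of $M$, and on each sphere its stalks have equal
dimension. Moreover $G$ is generated by global sections, by
Lemma~\ref{lem_Karu}. So its maps within each sphere are surjective,
hence bijective, and $G$ is constant on each sphere. The sheaf
$K_{S^m}$ has $\rank\delta^{m-1}=1=h^0$. Therefore $\rho(G)=0$.
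\end{proof}

\begin{example}
The product $S^1\times S^4$ of minimal spheres has $40$ cells and an
Eulerian face poset. The coefficient of $\dv^3$ in its $\cd$-index is
exactly $8\sigma_2=-8$.
\end{example}

\section{Signs of the coefficients}

To show that a coefficient is unbounded below, we need manifolds whose
Betti numbers grow faster than their excess. In this section all
cells, balls and manifolds are piecewise linear (PL). We use three
standard facts~\cite{RS}. Boundaries have collars. Two $m$-balls that
meet in an $(m-1)$-ball in the boundary of each form a ball. The
closure of the complement of an $m$-ball in an $m$-sphere is a ball.

\subsection{Divided spheres}

\begin{definition}
A \emph{divided sphere} $\Sp$ is a regular subdivision $S$ of a
sphere, with its cells partitioned into sets $X$, $U^+$ and $U^-$,
such that the sets $W^\pm=X\cup U^\pm$ are subcomplexes and
codimension zero submanifolds with common boundary $X$. Any of these
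sets may be empty.
\end{definition}

We define three operations on divided spheres, written on the right.

\medskip\noindent\textbf{The operations $\opN$ and $\opP$.}
Choose a PL function $\ell\geq0$ on $S$ that vanishes exactly on
$W^-$, and regard $S\times\mathbb R$ as a subset of the suspension of
$S$. The divided sphere $\Sp\opN$ is this suspension, with the
following cells.
\begin{itemize}
\item The cells of $W^-$, at height $0$, keep their labels.
\item Over each cell of $U^+$, the graphs of $\ell$ and $-\ell$ are
placed in $X$, and the region between them is placed in $U^+$.
\item The region above the graph of $\ell$ and the region below the
graph of $-\ell$, each with its cone point, are placed in $U^-$.
\end{itemize}
The last two cells are balls whose boundaries are copies of $S$.

To check the rest, note that the PL type of the region $|s|\leq\ell$
over a subcomplex depends only on the zero set of $\ell$. Over a cell
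of $U^+$, take $\ell$ linear on the barycentric subdivision and move
the vertices up or down one at a time, starting with the barycenter of
the cell. The first move creates a ball, and each later move attaches
a ball along a vertex star in the boundary. So the new cell is a ball.
Taking $\ell$ to be a collar parameter near $X$ shows that the new
$W^+$ and $W^-$ are manifolds with the required boundary.

We call the passage from $W^+$ to the new $W^+$ \emph{thickening}. It
depends only on the pair $(W^+,X)$. The operation $\opP$ is defined in
the same way, with the two signs exchanged.

\medskip\noindent\textbf{The operation $\opB_\nu$.}
Suppose two divided spheres have facets $z$ and $z'$ of their
hypersurfaces $X$ and $X'$, together with an isomorphism
$\partial z\cong\partial z'$. Identify $\partial z$ with $\partial z'$
and delete $z$ and $z'$. For each sign, merge the two cells of that
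sign that had $z$ and $z'$ as faces. The merged cells are balls, and
the result is a divided sphere. It is the connected sum of the two
pairs, and each new $W^\pm$ is a boundary connected sum.

The hypersurface of $\Sp\opN\opP$ consists of $X$, two copies each of
$U^+$ and $U^-$, and four facets whose boundaries are copies of $S$.
For $\nu\geq1$, let $\Sp\opB_\nu$ be a connected sum of $\nu$ copies
of $\Sp\opN\opP$ along such facets; the choice of facets will not
matter. Let $\Sp\opB_0$ have as hypersurface the complex $S$ with two
facets attached along $S$, and let each of its sets $U^\pm$ be a
single cell. For every $\nu\geq0$, the hypersurface of $\Sp\opB_\nu$
consists of
\begin{equation}\label{eq_book}
 X,\qquad \nu+1\text{ copies each of }U^+\text{ and }U^-,\qquad
 2\nu+2\text{ facets}.
\end{equation}
This is a cellular form of the cyclic branched covers that occur in
links of Brieskorn singularities; compare~\cite{KN}.

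\medskip
A \emph{recipe} $\gamma$ is a word in the letters $\opP$, $\opN$ and
$\opB$, where each $\opB$ carries its own parameter $\nu\geq0$.
Applying it to the empty sphere gives a divided sphere, whose parts we
denote by $S_\gamma$, $X_\gamma$, $U^\pm_\gamma$ and $W^\pm_\gamma$.
The letters $\opP$ and $\opB$ are \emph{positive}, and the letters
$\opN$ and $\opB$ are \emph{negative}. The \emph{type} of $\gamma$ is
$(\pi^+,\pi^-)$, the numbers of positive and of negative letters. Thus
$X_\gamma$ has dimension $\pi^++\pi^--2$. It is empty if $\pi^+=0$ or
$\pi^-=0$.

\begin{lemma}\label{lem_recipe}
Let $\gamma$ have type $(p+1,q+1)$ with $p,q\geq0$, and let $n=p+q$.
\begin{enumerate}
\item[(i)] If all parameters equal $1$, then $X_\gamma$ is the product
$S^p\times S^q$ of minimal spheres.
\item[(ii)] Below degree $n$, the reduced Betti numbers of $X_\gamma$
are those of $S^p\times S^q$ multiplied by the product of the
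parameters.
\item[(iii)] For $k\geq1$, the excess $\eps_w(X_\gamma)$ is an affine
function of each parameter separately.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D^j$ be the $j$-cell bounded by the minimal sphere. We have
$\opB_1=\opN\opP$. By induction, a word in $\opP$ and $\opN$ of type
$(\pi^+,\pi^-)$ gives $W^+=\partial D^{\pi^+}\times D^{\pi^-}$ and
$W^-=D^{\pi^+}\times\partial D^{\pi^-}$. This proves~(i).

Up to homotopy, $\opN$ preserves $W^+$ and suspends $W^-$, while
$\opP$ does the opposite. The operation $\opB_\nu$ replaces each of
them by a wedge of $\nu$ copies of its suspension. So the reduced
homology of $W^+_\gamma$ lies in degree $p$, that of $W^-_\gamma$ lies
in degree $q$, and each has dimension the product of the parameters.
The Mayer--Vietoris sequence of $S_\gamma$ gives~(ii).

For~(iii), let $\Xi(\Sp)$ be the vector that counts the chains of $S$,
the empty chain included, by the dimensions and labels of their cells.
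A chain of $\Sp\opN$, with any cell containing a cone point removed,
projects onto a chain of $\Sp$. The number of chains with given
dimensions and labels over a fixed chain depends only on the
dimensions and labels of that chain. Hence $\opN$ acts linearly on
$\Xi$, and so do $\opP$ and $\opB_0$.

In a connected sum along facets bounded by $S$, the vectors $\Xi$ add,
except that we must subtract one copy of $\Xi(\Sp\opB_0)$. This
accounts for the chains that were identified and those that were
deleted. Therefore
$$
 \Xi(\Sp\opB_\nu)=\nu\,\Xi(\Sp\opN\opP)-(\nu-1)\,\Xi(\Sp\opB_0)
 \qquad(\nu\geq0).
$$
So $\Phi(X_\gamma)$ is affine in each parameter. By~(ii)
and~\eqref{eq_range}, so is $L_w(X_\gamma)$.
\end{proof}

Suppose that $\gamma$ has at least $l$ positive letters. Form
$\gamma^{+l}$ by changing the last $l$ of them: delete each $\opP$ and
replace each $\opB$ by $\opN$. Let $\kappa^+$ be the product of the
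parameters of the replaced letters. Define $\gamma^{-l}$ and
$\kappa^-$ by exchanging the roles of the signs.

\begin{lemma}\label{lem_skeleton}
The cells of $U^\pm_\gamma$ of codimension at least $l$ in $S_\gamma$
form $\kappa^\pm$ disjoint copies of $U^\pm_{\gamma^{\pm l}}$. Each
copy has closure isomorphic to $W^\pm_{\gamma^{\pm l}}$, and cells in
different copies are incomparable. There are no such cells if
$\pi^\pm\leq l$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $l=1$. Removing the top-dimensional
cells from $U^+_{\alpha\opP}$ leaves $U^+_\alpha$. Removing them from
$U^+_{\alpha\opB_\nu}$ leaves $\nu$ copies of $U^+_{\alpha\opN}$. Any
later letters $\opN$ thicken each copy and preserve the codimensions
of its cells. If there is no positive letter, then $U^+$ is empty.

The other sign is the same. There we use that removing the
top-dimensional cells from $U^-_{\alpha\opN\opP}$ leaves the
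thickening of $U^-_\alpha$, which is $U^-_{\alpha\opP}$.
\end{proof}

\subsection{Evaluating the excess}

\begin{lemma}\label{lem_zero}
If $k\geq1$ and $\min(\pi^+,\pi^-)\leq k$, then $\eps_w(X_\gamma)=0$
for all values of the parameters.
\end{lemma}
\begin{proof}
We may assume that $X_\gamma$ is non-empty. When all parameters equal
$1$, the excess vanishes by Lemma~\ref{lem_recipe}(i) and
Proposition~\ref{prop_product}. The excess is affine in each parameter
and is non-negative by Theorem~\ref{thm_sheaf}. An affine function
that is non-negative at $0$ and $2$ and vanishes at $1$ is zero. Apply
this to one parameter at a time.
\end{proof}

\begin{lemma}\label{lem_step}
Let $w=w'\dv\cv^l$, where $w'$ contains the letter $\dv$. The
coefficient of $\nu$ in $\eps_w(X_{\gamma\opB_\nu})$ is
$$
 \kappa^+\,\eps_{w'}(X_{\gamma^{+l}})
 +\kappa^-\,\eps_{w'}(X_{\gamma^{-l}}),
$$
where a term is omitted if $\gamma$ has at most $l$ letters of the
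corresponding sign.
\end{lemma}
\begin{proof}
Let $m=\deg w'+1$. For a sheaf $A$ that vanishes above dimension
$m-1$, put
$$\eta(A)=[w']\Upsilon(A,0)-L_w(A,0).$$
The function $\eta$ is additive on direct sums. Only sums $\sigma_j$
with $j\leq m-2$ occur in $L_w=L_{w'\dv}$. So by
Lemma~\ref{lem_index}(i), the excess of a Buchsbaum sheaf at $w$, or
at $w'\dv$, is the value of $\eta$ on its restriction to the
$(m-1)$-skeleton.

Let $A$ be the constant sheaf on the $(m-1)$-skeleton of
$X_{\gamma\opB_\nu}$, and let $A'$ be its subsheaf supported off
$X_\gamma$. The quotient $A/A'$ does not depend on $\nu$. Since
$\Upsilon$ is additive on exact sequences, the long exact cohomology
sequence shows that $\eta(A)-\eta(A')$ is bounded as $\nu$ grows. The
sphere $S_\gamma$ has dimension $m-1+l$. By~\eqref{eq_book} and
Lemma~\ref{lem_skeleton}, the sheaf $A'$ is a direct sum of
$(\nu+1)\kappa^\pm$ copies of $K_{U^\pm}$ for the recipes
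$\gamma^{\pm l}$.

It remains to show that $\eta(K_{U^+})=\eps_{w'}(X)$ for a divided
sphere of dimension $m-1$; the other sign is symmetric. Attach an
$m$-cell $y$ along $S$, and let $F=K_{U^+\cup\{y\}}$ be the kernel of
$K_{\overline y}\to K_{W^-}$. At a cell $x$ of $U^+\cup X$, the groups
$H^*_x$ of both $K_{\overline y}$ and $K_{W^-}$ vanish. At any other
cell, $C_x(F)$ is concentrated in degree $m$. So $F$ is Buchsbaum of
dimension $m$, and $\CC F=K_{U^+}$.

The dual of $\CC F$ has one-dimensional stalks on $W^+$ and vanishes
elsewhere. By Lemma~\ref{lem_Karu} it is a quotient of $K_S$, so it is
$K_{W^+}$. Hence $\DD F=K_X$. Equation~\eqref{eq_excess_D} now gives
$\eta(K_{U^+})=\eps_{w'\dv}(F)=\eps_{w'}(X)$.
\end{proof}

Call a recipe with $r\geq1$ letters $\opB$ \emph{efficient} for $w$ if
the product of all $r$ parameters has coefficient zero in
$\eps_w(X_\gamma)$. Equivalently, the excess is $O(\nu^{r-1})$ when
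all parameters equal $\nu$.

\begin{lemma}\label{lem_base}
Assume that $\dim X_\gamma+1=\deg w$.
\begin{enumerate}
\item[(i)] If $k=1$, then $\gamma=\opB\opP^{p-1}\opN^{q-1}\opB$ is
efficient for $w$, for any $p,q\geq1$.
\item[(ii)] If $w=\dv^j\cv^i$ with $j\geq2$, and $\gamma$ ends in
$\opB$, then the excess does not depend on the last parameter. In
particular, $\gamma$ is efficient for $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), let both parameters equal $\nu$, and let
$\alpha=\opB\opP^{p-1}\opN^{q-1}$. The complex $X_\alpha$ has $O(\nu)$
cells. Apart from a bounded number of cells, $U^+_\alpha$ consists of
$\nu+1$ cells of dimension $q$, and $U^-_\alpha$ consists of $\nu+1$
cells of dimension $p$. By~\eqref{eq_book} and
Lemma~\ref{lem_recipe}(ii), in each dimension the number of cells of
$X_\gamma$ exceeds the Betti number by $O(\nu)$. So every coboundary
map has rank $O(\nu)$. By Theorem~\ref{thm_sheaf}, the excess is at
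most $\rank\delta^{i_0}$.

For~(ii), apply Lemma~\ref{lem_step} with $w'=\dv^{j-1}$. Both recipes
that occur have $\pi^++\pi^-=2j-1$, so $\min(\pi^+,\pi^-)\leq j-1$.
Both terms vanish by Lemma~\ref{lem_zero}.
\end{proof}

\begin{proposition}\label{prop_sharp}
Let $w$ have degree $n+1$ and $k\geq1$, and let $1\leq p\leq n/2$.
Suppose that $k=1$, or that $p\leq k$, or that $p=k+1$ and no exponent
of $w$ equals $1$. Then some recipe of type $(p+1,n-p+1)$ is efficient
for $w$.
\end{proposition}
\begin{proof}
The case $k=1$ is Lemma~\ref{lem_base}(i). If $p<k$, take
$\opP^p\opN^{n-p}\opB$ and use Lemma~\ref{lem_zero}. So let $p=k+d$
with $d\in\{0,1\}$. Every non-zero exponent is then at least $1+d$.
Some exponent is non-zero, because $n\geq2k$.

Let $j\geq1$ be minimal such that $I=i_0+\cdots+i_j$ is positive. For
$s\geq j$, put $w_s=\cv^{i_0}\dv\cdots\dv\cv^{i_s}$. Either $j=1$, or
$w_j=\dv^j\cv^{i_j}$. By Lemma~\ref{lem_base}, the recipe
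$$\gamma_j=\opB\,\opP^{\,j+d-1}\,\opN^{\,j+I-d-2}\,\opB$$
is efficient for $w_j$. It has $j+d+1$ positive letters.

For $s>j$ put $\gamma_s=\gamma_{s-1}\opN^{i_s}\opB$. Apply
Lemma~\ref{lem_step} with $w'=w_{s-1}$ and $l=i_s$. The negative term
is $\eps_{w_{s-1}}(X_{\gamma_{s-1}})$. If $l=0$, the positive term is
the same. If $l>0$, the positive term is either omitted or comes from
a recipe with $s+d-l\leq s-1$ positive letters, and then it vanishes
by Lemma~\ref{lem_zero}. By induction $\gamma_s$ is efficient for
$w_s$. The recipe $\gamma_k$ has $p+1$ positive letters, as required.
\end{proof}

Put $\lambda_p(w)=L_w(S^p\times S^{n-p})$. Take a recipe as in
Proposition~\ref{prop_sharp}, with all $r$ parameters equal to $\nu$.
By Lemma~\ref{lem_recipe}(ii), it gives connected closed manifolds
with
\begin{equation}\label{eq_asymptotic}
 [w]\Phi(X_\gamma)=\lambda_p(w)\,\nu^r+O(\nu^{r-1}).
\end{equation}
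So in these cases Theorem~\ref{thm_manifold} is asymptotically exact
for manifolds whose intermediate homology lies in degrees $p$ and
$n-p$. When $n\leq5$ this covers every $w$ and every $p$.

\begin{example}
Give both letters $\opB$ in $\opB\opN^3\opB$ the parameter $s-1$.
By~\eqref{eq_book}, the resulting $5$-manifold has $f$-vector
$$(2s,\ s^2+2s,\ 4s,\ 4s,\ s^2+2s,\ 2s).$$
The coefficient of $\cv^2\dv\cv^2$ is $f_0-f_1+f_2-2=-s^2+4s-2$. The
bound in Theorem~\ref{thm_manifold} is $-(s-1)^2$.
\end{example}

\subsection{The classification}

Call $w$ \emph{even} if $i_0,\ldots,i_{k-1}$ are all even. The last
exponent is excluded here, although for odd $n$ this makes no
difference. Put $E(w)=2^k$ if $w$ is even, and $E(w)=0$ otherwise.

\begin{lemma}\label{lem_lambda}
For $k\geq1$ and $1\leq p\leq n/2$,
$$
 \lambda_p(w)=(-1)^{k-1-p}\Biggl(E(w)-
 \sum_{\substack{J\subseteq\{0,\ldots,k\}\\ i(J)\leq p-k}}
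 (-1)^{i(J)}\Biggr).
$$
\end{lemma}
\begin{proof}
For $j<n$, the sum $\sigma_j$ of $S^p\times S^{n-p}$ has a term
$(-1)^{j-p}$ if $j\geq p$, and a term $(-1)^{j-n+p}$ if $j\geq n-p$.
Put $j=k-1+i(J)$ with $J\subseteq\{0,\ldots,k-1\}$. Since
$\sum_J(-1)^{i(J)}=E(w)$, the terms of the first kind give the stated
expression with the sum restricted to sets not containing $k$.

Let $J'$ be the complement of $J$ in $\{0,\ldots,k\}$. Then
$j-n+p=p-k-i(J')$. So the terms of the second kind supply the sets
that contain $k$.
\end{proof}

\begin{theorem}\label{thm_signs}
Let $w$ be a monomial of degree $n+1$ with $k\geq1$. The coefficient
$[w]\Phi(\Omega)$ is non-negative for every regular subdivision
$\Omega$ of every connected closed $n$-manifold if and only if one of
the following holds:
\begin{enumerate}
\item[(i)] $w$ is not even, and some exponent equals $1$;
\item[(ii)] $w$ is even, $k\leq2$, and at most one exponent is
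non-zero.
\end{enumerate}
In every other case the coefficient is unbounded below, even among
connected PL hypersurfaces in the sphere $S^{n+1}$.
\end{theorem}
\begin{proof}
Work in characteristic $2$. By Poincar\'e duality, $L_w(\Omega)$ is a
non-negative linear combination of the numbers $\lambda_p(w)$ with
$1\leq p\leq n/2$. By Theorem~\ref{thm_manifold}, it suffices to show
that these numbers are non-negative in cases~(i) and~(ii).

In case~(i), let $i_s=1$, and pair $J$ with $J\cup\{s\}$ in
Lemma~\ref{lem_lambda}. This shows that $\lambda_p(w)$ is the number
of sets $J$ with $s\notin J$ and $i(J)=p-k$.

In case~(ii), if $p<k$, then $k=2$, $p=1$ and $\lambda_p(w)=4$. If
$p\geq k$, then the sum of the exponents is $n+1-2k>p-k$. So exactly
$k$ exponents are zero, and the sets $J$ in Lemma~\ref{lem_lambda} are
the $2^k$ sets of zero exponents. Hence $\lambda_p(w)=0$.

Now suppose that neither condition holds, and let $z$ be the number of
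zero exponents. At least one row of the following table applies. The
last column comes from Lemma~\ref{lem_lambda}.
$$
\begin{array}{l|c|c}
 \text{monomial }w & p & \lambda_p(w)\\ \hline
 \text{not even, no exponent equal to }1 & k+1 & -2^z\\
 \text{even, at least two non-zero exponents} & k & 2^z-2^k\\
 \text{even, }k\geq3 & k-2 & -2^k
\end{array}
$$
In the first row some exponent is at least $3$, so $n\geq2k+2$. In the
second row $n\geq2k$ and $z\leq k-1$. In the third row $n\geq2k-1$.
Thus in each row $1\leq p\leq n/2$, Proposition~\ref{prop_sharp}
applies, and $\lambda_p(w)<0$. Equation~\eqref{eq_asymptotic}
completes the proof.
\end{proof}

For even $n$, the definition of $\Phi(\Omega)$ involves a choice of
correction term. The second part of the next result does not depend on
that choice.

\begin{corollary}
All regular subdivisions of connected closed $n$-manifolds have a
non-negative $\cd$-index if and only if $n\leq3$. All those with an
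Eulerian face poset have a non-negative $\cd$-index if and only if
$n\leq4$ or $n=6$.
\end{corollary}
\begin{proof}
For $n\leq3$, every monomial with $k\geq1$ satisfies~(i) or~(ii). For
$n\geq4$, the monomial $\cv^2\dv\cv^{n-3}$ satisfies neither. This
proves the first statement, and also the second when $n$ is odd or
$n\leq3$.

Let $n\geq4$ be even. The face poset is then Eulerian exactly when
$\chi(\Omega)=2$. In that case Poincar\'e duality in characteristic
$2$ shows that $(\sigma_0,\ldots,\sigma_{n-1})$ equals
$$
 (0,\beta_1,\beta_1,0)\ \text{ for }n=4,\qquad
 (0,\beta_1,\beta_3/2,\beta_3/2,\beta_1,0)\ \text{ for }n=6 .
$$
So Theorem~\ref{thm_manifold} gives non-negativity in these two
dimensions.

For $n\geq8$, take $w=\dv^3\cv^{n-5}$, so that $L_w=8\sigma_2$.
Consider the manifolds with recipes $\opP\opN^{n-1}\opB_\nu$ and
$\opP^4\opN^{n-4}\opB_\nu$. Their Euler characteristics are $2-2\nu$
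and $2+2\nu$. By Lemma~\ref{lem_base}(ii), their coefficients of $w$
are $-8\nu+O(1)$ and $O(1)$.

Each has a facet whose boundary does not depend on $\nu$. Remove these
two facets and join their boundaries by a fixed regular subdivision of
$S^{n-1}\times[0,1]$. One such is the union of the two mapping
cylinders from a common subdivision of the two boundary spheres. This
changes only a bounded number of chains. The resulting manifold has
$\chi=2$ and $[w]\Phi=-8\nu+O(1)$.
\end{proof}

\section{Concluding remarks}

The sign problem for regular subdivisions of connected closed
manifolds is settled by Theorem~\ref{thm_signs}. Several finer
questions remain.
\begin{itemize}
\item[(i)] What is the least value of each coefficient of $\Phi_0$ for
the torus? Theorem~\ref{thm_torus} is not sharp in general. For $n=2$
it gives $f_0=[\dv\cv]\Phi_0\geq2$, whereas a regular subdivision of
$T^2$ needs three vertices. A sharper bound may have to use cup
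products.
\item[(ii)] Is Theorem~\ref{thm_manifold} asymptotically exact for
every pair $(w,p)$? Proposition~\ref{prop_sharp} covers all the pairs
needed for the classification, but it says nothing when $k\geq2$ and
$p\geq k+2$.
\item[(iii)] The face posets of our examples are not lattices. Is the
$\cd$-index of a connected odd-dimensional manifold non-negative when
its face poset is a lattice? For simplicial manifolds this follows
from~\cite{JSV}.
\item[(iv)] The simplicial bounds of~\cite{JSV,NS} do not follow from
Theorem~\ref{thm_manifold}. Is there a common refinement, in which the
Betti numbers are weighted by the $\cd$-indices of the cells?
\end{itemize}

\end{document}
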